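\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{The shape of a reaction-diffusion front driven by a line of fast diffusion, up to $o(1)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the road-field system in a half plane, with an ignition or bistable reaction and compactly supported data. Whenever the road accelerates the invasion, we give an asymptotic formula for the solution, with an error that tends to zero uniformly in the half plane. Along the road, the solution converges to a pair of travelling waves. In the field, the front consists of two straight segments with no logarithmic delay and a circular arc with a logarithmic delay. They are joined by layers of width $\sqrt t$, whose profile is the logarithm of an error function. For these reactions, this answers the questions of Caffarelli and Roquejoffre on the convergence to a wave and on the bending of the front.
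\end{abstract}

\section{Introduction}

\subsection{Model and question}

Let $X=(x,y)$ range over the upper half plane (the field), bounded by the line $\{y=0\}$ (the road). Given $D,\mu,\nu>0$, consider
\begin{equation}\label{e1.1}
\left\{\begin{array}{ll}
u_t-Du_{xx}=\mu\,(v(t,x,0)-u), & x\in\RR,\\
v_t-\Delta v=f(v), & x\in\RR,\ y>0,\\
-v_y(t,x,0)=\nu\,(u-v(t,x,0)), & x\in\RR.
\end{array}\right.
\end{equation}
This is the model of Berestycki, Roquejoffre and Rossi \cite{BRR1}, in units where the field has diffusivity $1$ and the invaded region is in the state $(1,1)$. We assume that $f\in C^2([0,1])$, $f(0)=f(1)=0$, $f'(1)<0$, and that for some $\theta\in(0,1)$ we have $f>0$ on $(\theta,1)$ and either
\begin{itemize}
\item[--] $f=0$ on $[0,\theta]$ (ignition), or
\item[--] $f<0$ on $(0,\theta)$, $f'(0)<0$ and $\int_0^1f>0$ (bistable).
\end{itemize}
There is then a unique planar front, with speed $c_0>0$ and $\phi'<0$:
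$$
\phi''+c_0\phi'+f(\phi)=0,\qquad \phi(-\infty)=1,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=0.
$$
An \emph{invading solution} is a solution of \eqref{e1.1} whose initial data are continuous, compactly supported, with values in $[0,1]$, and which tends to $1$ locally uniformly as $t\to+\infty$. Invasion occurs, for instance, if $v(0,\cdot)=1$ on a large disc (Lemma \ref{l2.1}).

In Coulon's simulations \cite{Co}, the front has its leading edge slightly inside the field. It then follows an oblique line, and finally bends to join a front moving away from the road. To explain this, Caffarelli and Roquejoffre \cite{CR1,CR2} replaced the reaction by a free boundary condition, which is a singular limit of ignition terms. They constructed travelling waves that display the first two features. Two points are left open in \cite[Section 1.3]{CR2}: whether solutions of the Cauchy problem converge to a wave, and how the front bends. We treat both directly on \eqref{e1.1}.

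\subsection{Results}

Inequalities and limits for pairs are understood componentwise. A \emph{road wave} with speed $c>c_0$ is a pair $\cV=(U(x),V(x,y))$ such that $\cV(x-ct,y)$ solves \eqref{e1.1} and, for some $C,\gamma>0$,
$$
0<\cV<\min(1,Ce^{-\gamma x}),\qquad \cV_x<0,\qquad \lim_{x\to-\infty}\cV=1\ \hbox{ locally uniformly in }y.
$$
The first theorem is preparatory. It says what it means for the road to accelerate the invasion.

\begin{thm}\label{t1.1}
There is $c_*\geq c_0$ with the following properties.
\begin{itemize}
\item[(i)] If $c_*=c_0$, there is no road wave. Every invading solution tends uniformly to $1$ on $\{|X|\le ct\}$ if $c<c_0$, and to $0$ on $\{|X|\ge ct\}$ if $c>c_0$.
\item[(ii)] If $c_*>c_0$, there is exactly one road wave up to translation, and its speed is $c_*$. Define $\alpha\in(0,\pi/2)$ by $\sin\alpha=c_0/c_*$. After a translation,
\begin{equation}\label{e1.2}
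\lim_{y\to+\infty}\ \sup_x\,|V(x,y)-\phi(x\sin\alpha+y\cos\alpha)|=0.
\end{equation}
\item[(iii)] If $f$ is of ignition type, $c_*\to+\infty$ as $D\to+\infty$. If $c_*>c_0$ holds for $f$, it also holds for every ignition or bistable $\tilde f\le f$ that is uniformly close enough to $f$.
\end{itemize}
\end{thm}

Assume that $c_*>c_0$, and normalise $\cV$ by \eqref{e1.2}. Write $X=r(\sin\vartheta,\cos\vartheta)$ with $|\vartheta|\le\pi/2$, let $\erfc\chi=\frac2{\sqrt\pi}\int_\chi^{\infty}e^{-\xi^2}d\xi$, and set
\begin{equation}\label{e1.3}
Z_*(X)=r\cos(\alpha-|\vartheta|)-\frac2{c_0}\ln\Big[\frac12\erfc\Big(\sqrt{c_0r}\,\sin\frac{\alpha-|\vartheta|}2\Big)\Big].
\end{equation}
Our main result is the following.

\begin{thm}\label{t1.2}
Assume $c_*>c_0$, and let $(u,v)$ be an invading solution. There is a continuous function $s$ on $[-\pi/2,\pi/2]$, constant on $[-\pi/2,-\alpha]$ and on $[\alpha,\pi/2]$, such that, with $\cT(X)=(Z_*(X)+s(\vartheta))/c_0$,
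\begin{equation}\label{e1.4}
\begin{array}{l}
\displaystyle\lim_{t\to+\infty}\ \sup_{x}\,\big|u(t,x)-U\big(c_*(\cT(x,0)-t)\big)\big|=0,\\[2mm]
\displaystyle\lim_{t\to+\infty}\ \sup_{x\in\RR,\,y\ge0}\big|v(t,X)-V\big(c_*(\cT(X)-t)-y\cot\alpha,\,y\big)\big|=0.
\end{array}
\end{equation}
Moreover, with $a_\pm=s(\pm\pi/2)/\sin\alpha$, the pair $(u,v)(t,\pm(x+c_*t),y)$ converges locally uniformly to $\cV(x+a_\pm,y)$, and
\begin{equation}\label{e1.5}
\lim_{y\to+\infty}\ \sup_{t\ge0,\,x\in\RR}\big|v(t,X)-\phi\big(c_0(\cT(X)-t)\big)\big|=0.
\end{equation}
\end{thm}

The initial data enter only through the bounded shift $s$. Let $T(X)$ be the first time at which $v(t,X)\geq1/2$. By \eqref{e1.5}, $T-\cT\to0$ as $y\to+\infty$. Expanding \eqref{e1.3} gives the three parts of the front.

\begin{cor}\label{c1.3}
As $r\to+\infty$, with $\pm$ the sign of $\vartheta$:
\begin{itemize}
\item[--] (straight parts) for fixed $\vartheta$ with $\alpha<|\vartheta|<\pi/2$,
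$$c_0T=r\cos(\alpha-|\vartheta|)+a_\pm\sin\alpha+o(1);$$
\item[--] (circular part) for fixed $\vartheta$ with $|\vartheta|<\alpha$,
$$c_0T=r+\frac{\ln r}{c_0}+s(\vartheta)+\frac2{c_0}\ln\Big(2\sqrt{\pi c_0}\,\sin\frac{\alpha-|\vartheta|}2\Big)+o(1);$$
\item[--] (the bends) if $\chi=\frac12\sqrt{c_0r}\,(\alpha-|\vartheta|)$ stays bounded,
$$c_0T=r\cos(\alpha-|\vartheta|)+a_\pm\sin\alpha-\frac2{c_0}\ln\Big(\frac12\erfc\chi\Big)+o(1).$$
\end{itemize}
\end{cor}

The bends are thus universal. In the directions $\vartheta=\pm\alpha$, for example, the front lags behind the continuation of its straight part by $(2\ln2)/c_0+o(1)$, whatever the data. The displaced leading edge also holds for the reaction-diffusion system itself.

\begin{cor}\label{c1.4}
Assume $c_*>c_0$. There is an open set of levels $m\in(0,1)$, accumulating at $1$, with the following property. For some $0<y_1<y_2$ depending on $m$, for every invading solution and all large $t$, the rightmost points of $\{v(t,\cdot)\ge m\}$ lie in $\{y_1\le y\le y_2\}$.
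\end{cor}

\subsection{Earlier work, comments, organisation of the paper}

For Fisher-KPP reactions, the speed on the road and the shape of the invaded region, up to $o(t)$, are found in \cite{BRR1,BRR2}; see also \cite{HL}. These results rest on the linearisation at $0$, which does not determine the speed here. For ignition reactions in a strip, Dietrich \cite{D1,D2} constructed the wave and showed that its speed grows like $\sqrt D$. Dietrich and Roquejoffre \cite{DR} then trapped solutions between two shifts of a pair of waves. In a strip the front has bounded length, so the question of its bending does not arise. The half-space with an absorbing boundary is studied in \cite{BG}.

Without a road, the logarithmic delay of bistable fronts goes back to Uchiyama \cite{U}. The closest analogue of Theorem \ref{t1.2} is due to Roquejoffre and Roussier-Michon \cite{RR2}. They prove convergence with a direction-dependent shift for the bistable equation in $\RR^N$, and leave the ignition case as a question. Their proof uses rotation invariance, which the road destroys.

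Our approach is based on the arrival time. We show that, far from the road, $e^{-c_0^2T/2}$ is equivalent to a solution of the linear equation
$$
\Delta P=\tfrac14c_0^2P .
$$
The road acts as a boundary source of size $e^{-\frac12c_0|x|\sin\alpha}$. The bends are the diffraction pattern created by the corner of this source at $x=0$, and \eqref{e1.3} is the logarithm of Sommerfeld's solution for a diffracting edge \cite{So}, with an imaginary wave number.

Several ingredients are borrowed. The Hopf-Cole transform of the position of a nearly planar front is used in \cite{RR1,MRR,RW}. Our barriers follow Fife and McLeod \cite{FM}, with exponential weights as in \cite{DR} and a normalised phase as in \cite{HMR,NT}. The construction of the wave adapts ideas of \cite{W,FZ}.

The limits of the results should be stated. When $c_*=c_0$ we locate the front only up to $o(t)$. We give no rate in \eqref{e1.4}. We treat neither the logistic reaction used in \cite{Co} nor the free boundary limit itself.

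Section 2 builds barriers in the field from solutions of the linear equation. Section 3 constructs the road wave and describes its tail. Section 4 proves convergence along the road. Section 5 carries this convergence into the field and completes the proofs.

\section{The field: barriers from the Helmholtz equation}

\subsection{Notation and classical facts}

We use the weak and strong comparison principles for \eqref{e1.1} (see \cite{BRR1}), also in subdomains with Dirichlet conditions on the new boundary. Schauder estimates hold up to the road, so translates of a bounded solution are locally compact.

Extend $f$ as a $C^1$ function, affine outside $[0,1]$, and set $F(v)=\int_0^vf$. Fix $\delta_0\in(0,1/4)$ and $\kappa\in(0,c_0]$ such that
$$
f'\le0\ \hbox{on }(-\infty,2\delta_0],\qquad f'\le-\delta_0\ \hbox{on }[1-2\delta_0,+\infty),
$$
$$
\min(\phi,1-\phi)+|\phi'|+|\phi''|\le Ce^{-\kappa|z|}.
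$$
We use the weight
$$
\omega(z)=(1+e^{\gamma z})^{-1},\qquad 0<\gamma\le\kappa/16 .
$$
The exponent $\gamma$ may be taken as small as we wish, and constants may depend on it. Note that $\omega(z+a)\le e^{\gamma|a|}\omega(z)$. The \emph{field equation} is $v_t-\Delta v=f(v)$. We need three facts about it.

\medskip
\noindent{\bf (A)} (Aronson-Weinberger \cite{AW}.) For $c'\in(0,c_0)$ there is a continuous, compactly supported, radially nonincreasing $\psi$, with $0\le\psi<1$ and $F(\psi(0))>0$, such that $\psi(X-t\xi)$ is a generalised subsolution whenever $|\xi|\le c'$. It is constant near $1$ on a large disc, and then decreases to $0$ along a solution of $\Psi''+c''\Psi'+f(\Psi)=0$ with $c'<c''<c_0$.

\medskip
\noindent{\bf (B)} (Berestycki-Hamel \cite[Theorem 3.1]{BH}.) Let $|e|=1$. A solution on $\RR\times\RR^2$ that lies between two translates of $\phi(e\cdot X-c_0t)$ is itself such a translate. This holds for both classes of $f$, since $f$ is nonincreasing near $0$ and near $1$.

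\medskip
\noindent{\bf (C)} Let $V''+f(V)=0$ on $\RR_+$, with $0\le V\le1$ and $V'(0)=0$. If $F(V)>0$ somewhere, then $V\equiv1$. Indeed, $\frac12V'^2+F(V)$ is constant, so $F(V(0))>0$. If $V(0)<1$, then $V$ decreases and crosses $0$.

\begin{lm}\label{l2.1}
An invading solution tends to $1$ uniformly on $\{|X|\le c't\}$, for every $c'<c_0$. A solution that starts above a translate of $\psi$ supported in the field tends to $1$ locally uniformly.
\end{lm}

\pf Take $\psi$ for a speed $c''\in(c',c_0)$, supported in the open disc of radius $R$. We have $v(t_0,\cdot)\ge\psi(\cdot-X_0)$ for some $t_0$ and some $X_0$ with $y_0\ge R$. Hence $v(t,\cdot)\ge\psi(\cdot-X_1)$ whenever $y_1\ge R$ and $|X_1-X_0|\le c''(t-t_0)$.

Translate by $(t_n,X_n)$, with $t_n\to+\infty$ and $|X_n|\le c't_n$. If $y_n\to+\infty$, any limit is an entire solution of the field equation above $\psi(0)>\theta$, so it equals $1$. If $y_n$ is bounded, translate in $t$ and $x$ only. Any limit is then an entire solution of \eqref{e1.1} above the subsolution $(0,\psi(0,(R-y)^+))$. The solution issued from this subsolution increases to a steady state with $U=V(0)$ and $V'(0)=0$, which is $1$ by (C). So the limit is again $1$. The same argument proves the second assertion. \qed

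\subsection{Curved sub- and supersolutions}

For functions $Y(X)$ and $q(X)>0$, set
$$
W^\pm[Y,q]=\phi(z/p)\pm q\,\omega(z),\qquad z=Y-c_0t,\quad p=|\nabla Y|.
$$

\begin{lm}\label{l2.2}
Let $p_0\in(0,1)$. There are $K,\e_0>0$ such that $W^+[Y,q]$ is a strict supersolution, and $W^-[Y,q]$ a strict subsolution, of the field equation wherever $p_0\le p\le2$ and, with the corresponding sign,
\begin{equation}\label{e2.1}
\begin{array}{c}
q+|D^2Y|\le\e_0,\qquad |\nabla q|+|D^2q|+|\nabla p|+|D^2p|\le\e_0q,\\[1mm]
\pm\big(c_0(1-p)+\Delta Y\big)\ge Kq .
\end{array}
\end{equation}
\end{lm}

\pf Let $\zeta=z/p$. Then $\zeta_t=-c_0/p$ and
$$
|\nabla\zeta|^2=1+O\big((1+\zeta^2)\e_0q\big),\qquad\Delta\zeta=\Delta Y/p+O\big((1+|\zeta|)\e_0q\big).
$$
Since $(1+\zeta^2)e^{-\kappa|\zeta|}\le C\omega(z)$, the equation for $\phi$ gives
$$
(\partial_t-\Delta)\phi(\zeta)-f(\phi(\zeta))=|\phi'(\zeta)|\,\frac{c_0(1-p)+\Delta Y}p+O\big(\e_0q\,\omega(z)\big).
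$$
We also have $\omega'=-\gamma\omega(1-\omega)$, $|\omega''|\le\gamma|\omega'|$ and $\gamma p^2\le c_0/4$. Therefore $\pm\big((\partial_t-\Delta)W^\pm-f(W^\pm)\big)$ is at least
$$
\tfrac12Kq|\phi'(\zeta)|+q\,\omega\,\big(\tfrac12\gamma c_0(1-\omega)-f'(\xi)-C\e_0\big),
$$
for some $\xi$ with $|\xi-\phi(\zeta)|\le\e_0\le\delta_0$. Where $\phi(\zeta)\le\delta_0$, we have $1-\omega\ge\frac12$ and $f'(\xi)\le0$. Where $\phi(\zeta)\ge1-\delta_0$, we have $-f'(\xi)\ge\delta_0$. In both regions the expression is positive if $\e_0$ is small. Elsewhere $|\phi'(\zeta)|$ is bounded below, and we take $K$ large. \qed

For the rest of this section, fix any $c>c_0$ and put
$$
\sin\alpha=c_0/c,\qquad\lambda=c_0/2,\qquad k=\lambda\sin\alpha .
$$
If $P>0$ solves $\Delta P=\lambda^2P$, then $Z=-\lambda^{-1}\ln P$ and $p=|\nabla Z|$ satisfy
\begin{equation}\label{e2.2}
\Delta Z=\lambda(p^2-1),\qquad\hbox{hence}\qquad c_0(1-p)+\Delta Z=\lambda(1-p)^2 .
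\end{equation}
The right side of the second identity is quadratic in the curvature. This is what makes the errors integrable along the path of the front.

Given $L\ge0$ and $R\ge1$, write $\tilde y=y-L+R$. A solution $Z$ of \eqref{e2.2} is called \emph{$R$-flat above $L$} if, for $y\ge L$,
$$
Z_y\ge\tfrac12\cos\alpha,\qquad|D^2Z|\le\tilde y^{-2/3},\qquad|D^3Z|+|D^4Z|\le\tilde y^{-4/3}.
$$
Take $K,\e_0$ from Lemma \ref{l2.2} with $p_0=\sin\alpha$, let $K'=16K/(c_0\cos\alpha)$, and set
\begin{equation}\label{e2.3}
q(y)=\tilde y^{-5/4},\qquad\sigma(y)=R^{-1/4}+K'\int_L^yq,\qquad W^\pm_Z=W^\pm[Z\mp\sigma,q].
\end{equation}

\begin{prop}\label{p2.3}
Let $R$ be large and let $Z$ be $R$-flat above $L$. Then $W_Z^+$ is a supersolution and $W^-_Z$ a subsolution in $\{y>L\}$. With $z=Z-c_0t$,
\begin{itemize}
\item[(a)] $0<\sigma\le CR^{-1/4}$ and $|W_Z^\pm-\phi(z\mp\sigma)|\le C\tilde y^{-2/3}\omega(z)$;
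\item[(b)] $\pm(W_Z^\pm-\phi(z))\ge\frac12R^{-5/4}\omega(z)$ on $\{y=L\}$;
\item[(c)] $W_Z^+>0$, and $W_Z^-\le0$ where $z\ge C\ln\tilde y$.
\end{itemize}
Neither $C$ nor the threshold for $R$ depends on $Z$ or $L$, and $C$ does not depend on $R$.
\end{prop}

\pf Let $p_\pm=|\nabla(Z\mp\sigma)|$. By \eqref{e2.2},
$$
p_\pm^2=1+\Delta Z/\lambda\mp2\sigma'Z_y+\sigma'^2 .
$$
So $|p-1|+|p_\pm-1|\le C\tilde y^{-2/3}$. As $R\to+\infty$, the first two derivatives of $p_\pm$ and of $q$ are $o(q)$, uniformly in $\{y\ge L\}$. Moreover
$$
c_0(1-p_\pm)+\Delta(Z\mp\sigma)=\lambda(1-p)^2+c_0(p-p_\pm)\mp\sigma''=\pm c_0K'Z_y\,q+o(q),
$$
and $c_0K'Z_y\ge8K$. Thus \eqref{e2.1} holds.

Assertion (a) follows from the bound on $p_\pm-1$, and (c) from $\phi(\zeta)\le Ce^{-\kappa\zeta}$. For (b), note that $\sigma(L)=R^{-1/4}$ and that $|p_\pm-1|\le CR^{-2/3}$. If $|z|\le R^{1/3}$, dividing $z\mp\sigma$ by $p_\pm$ changes it by less than $\sigma$, so $\pm\big(\phi((z\mp\sigma)/p_\pm)-\phi(z)\big)\ge0$. If $|z|\ge R^{1/3}$, this difference is $O(e^{-\kappa|z|/2})=o(R^{-5/4})\,\omega(z)$. Finally, $q\,\omega(z\mp\sigma)=(1+o(1))R^{-5/4}\omega(z)$ on $\{y=L\}$. \qed

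\subsection{Poisson integrals}

The Poisson kernel of $\Delta-\lambda^2$ in the half plane is given by the Bessel function $\mathsf K_1$:
$$
\Pi(X)=\frac{\lambda y}{\pi r}\,\mathsf K_1(\lambda r)=y\,r^{-3/2}e^{-\lambda r+B(r)}.
$$
Here $B$ has a finite limit at infinity, and $B^{(j)}(r)=O(r^{-1-j})$ for $j\ge1$, $r\ge1$. Write $\Pi g(X)=\int\Pi(x-\xi,y)g(\xi)\,d\xi$. A bounded solution, continuous up to the boundary, is the Poisson integral of its trace. If $|e|=1$ and $e_2>0$, the Poisson integral of $e^{-\lambda e_1\xi}$ is $e^{-\lambda e\cdot X}$.

Let $\mathcal G_A$ be the set of measurable $g>0$ such that $|\ln g+\Psi|\le A$ for some convex $\Psi$ with $|\Psi'|\le k$.

\begin{lm}\label{l2.4}
Let $g\in\mathcal G_A$, $P=\Pi g$ and $Z=-\lambda^{-1}\ln P$. There is $C=C(A,\lambda,\alpha)$ such that, for $y\ge1$,
$$
P(\cdot,y)\in\mathcal G_C,\qquad Z_y\ge\cos\alpha-Cy^{-1/2},\qquad|D^jZ|\le Cy^{-j/2}\quad(j=2,3,4).
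$$
\end{lm}

\pf Fix $X$. Put $\rho(\xi)=|X-(\xi,0)|$, $e(\xi)=(X-(\xi,0))/\rho(\xi)$ and $\Phi=\lambda\rho+\Psi$. The convex function $\Phi$ has a minimum at some $\bar\xi$, where $|\rho'|\le\sin\alpha$. So $\bar e=e(\bar\xi)$ satisfies $\bar e_2\ge\cos\alpha$, and $\rho(\bar\xi)\le y/\cos\alpha$.

For $|\xi-\bar\xi|\le\sqrt y$ we have $\rho\le Cy$ and $\Phi''\ge\lambda y^2\rho^{-3}\ge1/(Cy)$. Hence there are a constant $k_0>0$ and $h_\pm\in(0,\sqrt y\,]$ such that $\Phi(\bar\xi\pm h_\pm)=\Phi(\bar\xi)+k_0$. By convexity, $\Phi(\bar\xi\pm h)-\Phi(\bar\xi)$ is at most $k_0$ for $0\le h\le h_\pm$, and at least $k_0h/h_\pm$ for $h\ge h_\pm$. Now $\Pi(x-\xi,y)g(\xi)\le Cy^{-1/2}e^{-\Phi(\xi)}$ for all $\xi$, and the two sides are comparable for $|\xi-\bar\xi|\le\sqrt y$. It follows that $P(X)$ is comparable to $y^{-1/2}\int e^{-\Phi}d\xi$, and that
\begin{equation}\label{e2.4}
\int|\xi-\bar\xi|^j\,\Pi(x-\xi,y)g(\xi)\,d\xi\le Cy^{j/2}P(X)\qquad(0\le j\le4).
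\end{equation}
As a function of $x$, $\int e^{-\Phi}d\xi$ is the convolution of two log-concave functions, one of which is $e^{-\Psi}$. It is therefore log-concave \cite{P}, and its logarithm is $k$-Lipschitz. This proves the first assertion.

Let $\Theta(X')=\ln\Pi(X'-(\xi,0))+\lambda\bar e\cdot X'$. Since $|e(\xi)-\bar e|\le|\xi-\bar\xi|/y$, at $X'=X$ we have
$$
|\nabla\Theta|\le C(1+|\xi-\bar\xi|)/y,\qquad|D^i\Theta|\le Cy^{1-i}\le Cy^{-i/2}\quad(i=2,3,4).
$$
Thus $|D^je^\Theta|\le C(y^{-1/2}+|\xi-\bar\xi|/y)^je^\Theta$. By \eqref{e2.4}, the function $\tilde P(X')=e^{\lambda\bar e\cdot X'}P(X')$ satisfies $|D^j\tilde P(X)|\le Cy^{-j/2}\tilde P(X)$ for $j\le4$. Taking logarithms, we get $|\nabla Z-\bar e|\le Cy^{-1/2}$ and the bounds on $D^jZ$. \qed

\subsection{Sommerfeld's solution and a first trapping}

Let $e_\alpha=(\sin\alpha,\cos\alpha)$ and
$$
S(X)=\tfrac12e^{-\lambda e_\alpha\cdot X}\erfc\chi,\qquad\chi=\sqrt{2\lambda r}\,\sin\frac{\alpha-\vartheta}2 .
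$$
The function $\chi$ is harmonic, with $\chi^2=\lambda(r-e_\alpha\cdot X)$, $|\nabla\chi|^2=\lambda/(2r)$ and $e_\alpha\cdot\nabla\chi=-\chi/(2r)$. Since $\erfc''+2\chi\erfc'=0$, we get $\Delta S=\lambda^2S$. Put
$$
P_0(x,y)=S(x,y)+S(-x,y),\qquad Z_0=-\lambda^{-1}\ln P_0,
$$
and note that $Z_*=-\lambda^{-1}\ln S(|x|,y)$. Recall that $\erfc\chi\le e^{-\chi^2}$ for $\chi\ge0$, and that $\erfc\chi\sim e^{-\chi^2}/(\sqrt\pi\chi)$ as $\chi\to+\infty$. This gives
\begin{equation}\label{e2.5}
Z_0\ge r\sin\alpha-C,\qquad\lim_{|x|\to\infty}\big(Z_0-|x|\sin\alpha-y\cos\alpha\big)=0,
\end{equation}
the limit being locally uniform in $y$. It also gives, uniformly in $\vartheta$ as $r\to+\infty$,
\begin{equation}\label{e2.6}
Z_0-Z_*=-\frac1\lambda\ln\bigg(1+\frac{\big(\sin\frac12(\alpha-|\vartheta|)\big)^+}{\sin\frac12(\alpha+|\vartheta|)}\bigg)+o(1).
\end{equation}
By \eqref{e2.5}, $P_0$ is the Poisson integral of a function of some class $\mathcal G_A$. By Lemma \ref{l2.4}, $Z_0$ is $R$-flat above $R$ for all large $R$.

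\begin{prop}\label{p2.5}
Let $0\le v\le1$ solve the field equation for $t>0$, $y>0$, and let $z_0=Z_0-c_0t$. Each of the following holds for $t\ge0$ and $y\ge R$, with suitable constants $A,C,R$.
\begin{itemize}
\item[(i)] If $v(0,\cdot)$ has compact support and $v\le Ce^{-\gamma(|x|-ct)}$, then
$$v\le\phi(z_0-A)+Cy^{-2/3}\omega(z_0).$$
\item[(ii)] If, for each $y>0$, $\inf\{v(t,x,y):|x|\le ct-M\}\to1$ as $M\to+\infty$, then
$$v\ge\phi(z_0+A)-Cy^{-2/3}\omega(z_0).$$
\end{itemize}
\end{prop}

\pf Fix $L=R$ large. On $\{y=R\}$ we have $z_0=(|x|-ct)\sin\alpha+O(1)$.

In case (i), $v\le\min(1,Ce^{-\gamma z_0})$ on this line. For large $A$, this is at most $\phi(z_0-A)+\frac12R^{-5/4}\omega(z_0-A)$. Also $v(0,\cdot)=0$ in $\{y\ge R\}$. So $v\le W^+_{Z_0-A}$, by Proposition \ref{p2.3} (b), (c) and comparison.

In case (ii), the function $\phi(z)-\frac12R^{-5/4}\omega(z)$ has supremum less than $1$, and is negative for large $z$. Hence $W^-_{Z_0+A}\le v$ on $\{y=R\}$ for large $A$. By (c) and \eqref{e2.5}, $W^-_{Z_0+A}\le0$ at $t=0$ for large $A$. So $v\ge W^-_{Z_0+A}$.

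In both cases (a) gives the conclusion, after increasing $A$. \qed

\section{The road wave: construction and behaviour at infinity}

In the frame moving with speed $c$, System \eqref{e1.1} reads
\begin{equation}\label{e3.1}
u_t-Du_{xx}-cu_x=\mu(v-u),\qquad v_t-\Delta v-cv_x=f(v),\qquad-v_y=\nu(u-v).
\end{equation}

\subsection{The speed $c_*$}

For $c>c_0$, let $\cU_c$ be the bounded solution of \eqref{e3.1} in $\{x>0\}$, with zero initial data and value $1$ on $\{x=0\}$. It is nondecreasing in $t$ and nonincreasing in $x$. Set
$$
m_c(t)=\inf\{x>0:\ \cU_c(t,x,y)\le\theta\ \hbox{for all }y\},\qquad\gamma_1=c_0/\max(1,D).
$$
The function $m_c$ is nondecreasing. It is finite, because $e^{-\gamma_1(x-Ct)}$, taken in both components, is a supersolution for large $C$. Since $f\le0$ on $[0,\theta]$, $\theta e^{-\gamma_1x}$ is a supersolution in $\{x>0\}$. Using the monotonicity in time, we get
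\begin{equation}\label{e3.2}
\cU_c(t,x,y)\le\theta e^{-\gamma_1(x-m_c(t))}\qquad\hbox{for }x\ge m_c(t).
\end{equation}

Call $c$ \emph{blocking} if $m_c$ is bounded. Large speeds are blocking, because $e^{-\gamma_1x}$ is then a supersolution. If $c$ is blocking, $\cU_c$ increases to a steady solution $\cV_c\le Ce^{-\gamma_1x}$ in $\{x>0\}$, nonincreasing in $x$. Extend it by $1$ for $x\le0$. Comparison with $\cV_c$ has three consequences. Every $c'>c$ is blocking. For $c_0<c'<c$, we have $m_{c'}(t)\le(c-c')t+C$. Finally, every solution of \eqref{e1.1} with compactly supported data in $[0,1]$ satisfies
\begin{equation}\label{e3.3}
(u,v)\le Ce^{-\gamma_1(|x|-ct)} .
\end{equation}
We define $c_*\ge c_0$ as the infimum of the blocking speeds.

\begin{prop}\label{p3.1}
If $c_*>c_0$, there is a road wave with speed $c_*$.
\end{prop}

\pf For large $n$, let $c_n=c_*-n^{-2}$ and $m_n=m_{c_n}$. Then $m_n(t)\to+\infty$ and $\limsup_{t\to\infty}m_n(t)/t\le n^{-2}<1/n$. So there is $t_n\ge n$ with
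$$
m_n(t_n)\ge n,\qquad m_n(t_n+n)\le m_n(t_n)+1 .
$$
At time $t_n$ and abscissa $x_n=m_n(t_n)-1$, one component of $\cU_{c_n}$ exceeds $\theta$ at some height $y_n\ge0$. Translate by $(t_n,x_n)$, and also by $y_n$ if $y_n\to+\infty$. Along a subsequence we obtain an entire solution in the frame $c_*$. It is nondecreasing in $t$, nonincreasing in $x$, and, by \eqref{e3.2}, below $Ce^{-\gamma_1x}$ at all times. As $t\to+\infty$ it converges to a steady solution $\cV\le\min(1,Ce^{-\gamma_1x})$, which is at least $\theta$ at some point.

Suppose that $y_n\to+\infty$. Then $V(x-c_*t,y)$ solves the field equation in the plane, and $V(0,0)\ge\theta$. Choose $p\in(c_0/c_*,1)$, $\gamma\le\gamma_1$ and a small constant $q$. By Lemma \ref{l2.2}, $W^+[px-A,q]$ is a supersolution, and it lies above $V$ at $t=0$ if $A$ is large. It moves with speed $c_0/p<c_*$, which forces $V(0,0)=0$. So $y_n$ is bounded, and $\cV=(U,V)$ is a steady solution of \eqref{e3.1}.

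By the strong maximum principle, $\cV_x<0$. The limit $(U_-,V_-(y))$ as $x\to-\infty$ satisfies
$$
V_-''+f(V_-)=0,\qquad U_-=V_-(0),\qquad V_-'(0)=0,\qquad\sup V_->\theta .
$$
In the ignition case, (C) gives $V_-\equiv1$.

In the bistable case, suppose $V_-\not\equiv1$. Then $V_-$ is not constant, so $V_-''(0)\ne0$. Let $y_1\le+\infty$ be the first positive zero of $V_-'$, and let $Q(\psi)=\int_0^\infty(\psi'^2-f'(V_-)\psi^2)$. The function $|V_-'|\mathbf 1_{(0,y_1)}\in H^1(\RR_+)$ is a zero of $Q$. It does not satisfy the Neumann condition at $0$, so it does not minimise $Q$. Hence $Q$ takes negative values. For large $R$, the minimum $-\Lambda$ of
$$
\frac{Q(\psi)+\nu(\psi_0-\psi(0))^2}{\int\psi^2+(\nu/\mu)\psi_0^2},\qquad\psi_0\in\RR,\quad\psi=0\ \hbox{on }[R,+\infty),
$$
is therefore negative. A positive minimiser solves
$$
\Lambda\psi_0=\mu(\psi(0)-\psi_0),\qquad\Lambda\psi=\psi''+f'(V_-)\psi,\qquad-\psi'(0)=\nu(\psi_0-\psi(0)).
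$$
For large $R'$ and small $\e$, the pair $(U_-,V_-)-\e(\psi_0,\psi(y))\cos(x/R')$ is a steady supersolution of \eqref{e1.1} in $\{|x|<\pi R'/2,\ y<R\}$, and lies above $\cV$ there. It then stays above $\cV(x-c_*t,y)$ for all $t>0$. This is impossible, since the latter tends to $(U_-,V_-)$. \qed

\subsection{Large diffusion}

\begin{prop}\label{p3.2}
If $f$ is of ignition type, $c_*\to+\infty$ as $D\to+\infty$.
\end{prop}

\pf Suppose that a fixed $c$ is blocking for $D=D_n\to+\infty$, and let $(U_n,V_n)$ be the corresponding $\cV_c$. Fix $\theta'\in(\theta,1)$, choose $x_n>0$ with $U_n(x_n)=\theta'$, and set $\tilde U_n(\xi)=U_n(x_n+\sqrt{D_n}\,\xi)$ for $\xi\ge0$. Then
$$
-\tilde U_n''-cD_n^{-1/2}\tilde U_n'=\mu(V_n-U_n),
$$
with a bounded right side. A subsequence converges in $C^1_{loc}([0,+\infty))$ to a nonincreasing $\tilde U\ge0$, with $\tilde U(0)=\theta'$.

Fix $\xi>0$ and let $\rho=\tilde U(\xi)$. Any limit $V$ of $V_n(x_n+\sqrt{D_n}\,\xi+x,y)$ is bounded and satisfies
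$$
-\Delta V-cV_x=f(V)\ge0,\qquad-V_y=\nu(\rho-V)\ \hbox{ on }\{y=0\}.
$$
The maximum principle, applied to $V+\e y$, gives $V\ge\rho$. If $\rho>\theta$, then $f(\rho)>0$ and $V\not\equiv\rho$, so $V(\cdot,0)>\rho$ by the Hopf lemma. By Fatou's lemma, $\tilde U$ is concave and not constant. A nonconstant, nonincreasing, concave function on a half line becomes negative, a contradiction. \qed

\subsection{The tail at infinity}

From now on, $\cV$ is an arbitrary road wave, $c$ is its speed, $\sin\alpha=c_0/c$, and
$$
z=x\sin\alpha+y\cos\alpha,\qquad\ell(\xi)=e^\xi/(1+e^\xi).
$$
We take $\gamma$ small enough that $\cV\le Ce^{-\gamma x}$ for $x\ge0$.

\begin{prop}\label{p3.3}
After a translation, $\cV$ satisfies \eqref{e1.2}. Moreover $\cV\le Ce^{-\gamma z}$, and $\cV\to1$ uniformly as $z\to-\infty$.
\end{prop}

\pf Apply Proposition \ref{p2.5} (ii) to $V(x-ct,y)$. Replace $x$ by $x+ct$, let $t\to+\infty$ and use \eqref{e2.5}. For large $y$, this gives
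\begin{equation}\label{e3.4}
V\ge\phi(z+A)-Cy^{-2/3}\omega(z).
\end{equation}

The planar phase $z-a$ is $R$-flat above any $L$. We claim that, for large $R$ and any $L>0$ and $a\in\RR$,
\begin{equation}\label{e3.5}
V\le\phi(z-a)+\tfrac12R^{-5/4}\omega(z-a)\ \hbox{ on }\{y=L\}\quad\Longrightarrow\quad V\le W^+_{z-a}\big|_{t=0}\ \hbox{ in }\{y\ge L\}.
\end{equation}
To prove this, we bend the barrier forward at a large height $n$. With $q,\sigma$ as in \eqref{e2.3} and $\ell_n(y)=\ell(\e(y-n))$, put
$$
q_n=q+\e_1\ell_n,\qquad\sigma_n=\sigma+\tfrac32\cos\alpha\int_L^y\ell_n,\qquad W_n=W^+[z-a-\sigma_n,q_n]\big|_{t=0}.
$$
Fix $\e_1>0$ with $\e_1\le\e_0/4$ and $K'\e_1\le\cos\alpha$. For large $R$ we have $K'q_n\le\sigma_n'\le\frac74\cos\alpha$. Since $p^2=\sin^2\alpha+(\cos\alpha-\sigma_n')^2$, it follows that $\sin\alpha\le p\le1$ and
$$
c_0(1-p)\ge\tfrac18c_0\sigma_n'\cos\alpha\ge2Kq_n .
$$
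The first two derivatives of $\sigma_n'$ and $q_n$ are $O((\e/\e_1+1/R)q_n)$. So Lemma \ref{l2.2} applies if $\e$ is small, and $W_n$ is a strict steady supersolution in the frame $c$. It is decreasing in $x$. For large $n$, the proof of Proposition \ref{p2.3} (b) applies to $W_n$, so $W_n\ge V$ on $\{y=L\}$.

Now $\inf q_n>0$, and $y\cos\alpha-\sigma_n(y)\to-\infty$ as $y\to+\infty$. Hence $W_n>1$ when $|X|$ is large and $x$ is bounded above, while $W_n\ge C^{-1}e^{-\gamma x\sin\alpha}$ for $x\ge0$. Thus $W_n>V$ outside a compact set, and $W_n(x-h,y)\ge V$ everywhere for large $h$. If the least such $h\ge0$ were positive, there would be a contact point in $\{y>L\}$, which is impossible for a strict supersolution. So $V\le W_n$, and $n\to+\infty$ gives \eqref{e3.5}.

The hypothesis of \eqref{e3.5} holds for $L=R$ and large $a$. Hence, for large $y$,
\begin{equation}\label{e3.6}
V\le\phi(z-A)+Cy^{-2/3}\omega(z).
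\end{equation}
The last two assertions follow from \eqref{e3.4}, \eqref{e3.6} and the definition of a road wave.

If $y_n\to+\infty$, then by (B) a subsequence of $V(x-y_n\cot\alpha,y+y_n)$ converges locally uniformly to some $\phi(z-a)$. Together with \eqref{e3.4} and \eqref{e3.6}, this shows that $|V-\phi(z-a)|\le o(1)\,\omega(z)$ on $\{y=y_n\}$. By \eqref{e3.5}, for each large $R$ there is $n$ such that $V\le\phi(z-a)+CR^{-1/4}$ in $\{y\ge y_n\}$. So any other limit $\phi(z-a')$ has $a'\le a$, and by symmetry $a'=a$. A translation makes $a=0$. \qed

\section{Convergence along the road}

The front of $\cV$ is infinitely long, whereas that of an invading solution is not. In the moving frame, however, perturbations travel along the front, away from the road, with speed
$$
b=c\cos\alpha .
$$
We may therefore bend the wave beyond a point that recedes with speed $b/2$, at an exponentially small cost near the road.

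\subsection{Bent waves}

Let $\langle y\rangle=\sqrt{1+y^2}$, and set
$$
\tilde z=x\sin\alpha+\langle y\rangle\cos\alpha,\qquad\tau=\langle y\rangle\sin\alpha-x\cos\alpha .
$$
The sets $\{y\ge0,\ |z|\le M,\ \tau\le M\}$ are compact. For $0<\beta<\gamma$, define
$$
w=(w_1,w_2)=\big(2+\beta/\nu,\ 1+e^{-\beta y}\big)\,(1+e^{\beta\tilde z})^{-1},
$$
with $w_1$ evaluated at $y=0$. Both components decrease in $x$ and are comparable to $\min(1,e^{-\beta z})$. On the road, $-\partial_yw_2=\nu(w_1-w_2)$. Using $\Delta\tilde z\ge0$, we compute
$$
-Dw_1''-cw_1'-\mu(w_2-w_1)\ge\frac{\mu\beta/\nu-C\beta^2}{1+e^{\beta\tilde z}},\qquad-\Delta w_2-c\,\partial_xw_2\ge\big(c_0\beta\,\ell(\beta\tilde z)-C\beta^2\big)w_2 .
$$
Fix $\beta$ small, and $M$ such that $V\le\delta_0$ for $\tilde z\ge M$ and $V\ge1-\delta_0$ for $\tilde z\le-M$. There are then $k_1,C_1>0$ such that, whenever $|\xi-V|\le\delta_0$,
\begin{equation}\label{e4.1}
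\begin{array}{l}
-Dw_1''-cw_1'-\mu(w_2-w_1)\ge k_1w_1,\\[1mm]
-\Delta w_2-c\,\partial_xw_2-f'(\xi)w_2\ge k_1w_2-C_1\mathbf 1_{\{|\tilde z|\le M\}} .
\end{array}
\end{equation}
By Proposition \ref{p3.3} and elliptic estimates, $|V_x|$ is bounded below on $\{|\tilde z|\le M\}$, and
\begin{equation}\label{e4.2}
\cV=o(w)\ \hbox{ as }z\to+\infty,\qquad|\nabla\cV|+|D^2\cV|=o(w)\ \hbox{ as }|z|\to\infty .
\end{equation}

Given $\eta\in(0,1]$, $K_2\ge1$ and $\e\in(0,1/4]$, define for $t\ge0$
$$
E=e^{-\e bt/2},\qquad\ell=\ell\big(\e(\tau-bt/2)\big),\qquad g=\ln\big(1+e^{\e(\tau-bt/2)}\big)-K_2E,\qquad h=\eta\e(\ell+E),
$$
$$
\cV_\delta^\pm(t,x,y)=\cV(x\mp\delta g,y)\pm\delta h\,w(x\mp\delta g,y).
$$
Here $g$ and $h$ are evaluated at $(t,x,y)$. Both tend to $0$ locally uniformly as $t\to+\infty$.

\begin{lm}\label{l4.1}
One can choose $\eta,K_2,\e$ so that, for all $\delta\in(0,1]$, $\cV_\delta^+$ is a supersolution and $\cV_\delta^-$ a subsolution of \eqref{e3.1}. The pair $(\cV+\eta\e Ew)(x+K_2E,y)$ is also a supersolution.
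\end{lm}

\pf The $y$-derivatives of $g$ and $h$ vanish on the road, so the exchange condition holds with equality. Let $\mathcal D=\partial_t-c\partial_x$. Since $\mathcal D\tau=b$,
$$
\mathcal Dg=\tfrac12\e b(\ell+K_2E),\qquad\nabla g=\e\ell\nabla\tau,\qquad\Delta g=\e\ell\Delta\tau+O(\e^2\ell),
$$
and $|\mathcal Dh|+|\nabla h|+|D^2h|\le C\e h$. In what follows $\cV$, $w$, $\tilde z$ and their derivatives are evaluated at $X'=(x\mp\delta g,y)$. We have
$$
(\mathcal D-\Delta)[V(X')]-f(V)=\pm\delta\big(|V_x|\mathcal Dg+2\nabla g\cdot\nabla V_x+V_x\Delta g\big)-\delta^2|\nabla g|^2V_{xx}.
$$
Set $\varrho(X')=|2\nabla\tau\cdot\nabla V_x+V_x\Delta\tau|/w_2$. This bounded function tends to $0$ as $|X'|\to\infty$. For $|z|\to\infty$, this is \eqref{e4.2}. For bounded $z$ and $y\to+\infty$, it follows from \eqref{e1.2}, because $\nabla\tau\cdot e_\alpha\to0$ and $\Delta\tau\to0$.

Let $N$ be the residual of $\cV^\pm_\delta$ in the field. If $\e$ is small enough that $hw_2\le\delta_0$, then \eqref{e4.1} gives
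$$
\pm\frac N{\delta\e}\ge\frac b2|V_x|(\ell+K_2E)-\varrho\ell w_2+\eta(\ell+E)\big(k_1w_2-C_1\mathbf 1_{\{|\tilde z|\le M\}}\big)-CK_2\e(\ell+E)w_2 ,
$$
with $C$ independent of the parameters. The residual on the road satisfies the same inequality, with $U'$, $w_1$, $2D|U''|/w_1$ and $0$ in place of $V_x$, $w_2$, $\varrho$ and $C_1$. We choose the parameters in the following order, for both inequalities at once.
\begin{enumerate}
\item Take $\eta$ such that $\eta C_1\le\frac b4|V_x|$ on $\{|\tilde z|\le M\}$.
\item Take a compact set $\mathcal K$ outside which $\varrho\le\eta k_1/2$.
\item Take $K_2$ such that $\frac b4K_2|V_x|\ge2\varrho w_2$ on $\mathcal K$.
\item Take $\e$ such that $CK_2\e\le\eta k_1/2$, and such that $\ell\le2E$ whenever $X'\in\mathcal K$.
\end{enumerate}
The last requirement can be met. If $X'\in\mathcal K$, then $\tau\le C_{\mathcal K}+|g|\le C_{\mathcal K}+K_2+1+\e\tau^+$, so $\tau$ is bounded above independently of $\e$, and $\ell\le e^{\e\tau}E$. With these choices, $\pm N\ge0$. The last assertion is the same computation with $g=-K_2E$ and $\ell$ replaced by $0$. \qed

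\subsection{Trapping}

Let $(u,v)$ be an invading solution and $\cU(t,x,y)=(u,v)(t,x+ct,y)$. For large $A$, the last supersolution of Lemma \ref{l4.1}, translated by $A$, exceeds $1$ on the initial support. Hence
\begin{equation}\label{e4.3}
\cU(t,x,y)\le(\cV+\eta\e Ew)(x-A,y).
\end{equation}

\begin{lm}\label{l4.2}
For each $\delta\in(0,1]$ there is $t_\delta$ such that
\begin{equation}\label{e4.4}
(u,v)(t+t_\delta,x,y)\ge\cV_\delta^-(t,x-ct,y)\qquad\hbox{for }t\ge0,\ \vartheta\ge\alpha .
\end{equation}
Moreover, for each $R$,
\begin{equation}\label{e4.5}
\lim_{M\to+\infty}\inf\{(u,v)(t,x,y):\ |x|\le ct-M,\ y\le R\}=1 .
\end{equation}
\end{lm}

\pf On the ray $\{\vartheta=\alpha\}$ we have $\tau(x-ct,y)\ge bt$. At $t=0$ we have $E=1$. So, on the whole parabolic boundary of the sector,
$$
h\ge\eta\e/2,\qquad g\ge\e bt/2-K_2 .
$$
By \eqref{e4.2}, the right side of \eqref{e4.4} is there bounded by a constant less than $1$, and it is nonpositive unless
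$$
r\cos(\vartheta-\alpha)\le\big(c_0-\tfrac12\delta\e b\sin\alpha\big)t+C .
$$
At $t=0$ this confines $X$ to a bounded set. On the ray it confines $X$ to a disc that grows with a speed less than $c_0$. By Lemma \ref{l2.1}, \eqref{e4.4} holds on the parabolic boundary for large $t_\delta$, and hence in the sector.

If $y\le R$ and $x'=x-ct\le-M$, then $g\le C_R+|x'|/4$. So $x'+\delta g\le-M/2$ for large $M$, and the right side of \eqref{e4.4} is at least $1-C\delta-o(1)$ as $M\to+\infty$. The part of $\{x\ge0,\ y\le R\}$ outside the sector is bounded. As $\delta$ is arbitrary, this proves \eqref{e4.5} for $x\ge0$. Reflection gives it for $x\le0$. \qed

\subsection{Convergence to a single translate}

\begin{prop}\label{p4.3}
There are $a_\pm\in\RR$ such that, for each $R$,
$$
\lim_{t\to+\infty}\ \sup_{\pm x\ge0,\ y\le R}\big|(u,v)(t,x,y)-\cV(|x|-ct+a_\pm,y)\big|=0 .
$$
\end{prop}

\pf By reflection, \eqref{e4.3} and \eqref{e4.5}, it suffices to show that $\cU(t)$ converges locally uniformly to a translate of $\cV$. Let $\mathcal O$ be the set of its limit points as $t\to+\infty$. This set is compact. For every $t>0$, each of its elements is the value at time $t$ of a solution of \eqref{e3.1} that stays in $\mathcal O$. By \eqref{e4.3} and \eqref{e4.4}, $\mathcal O$ lies between two translates of $\cV$. Consider the largest translate of $\cV$ that lies below every element of $\mathcal O$. After translating the initial data, we may assume that it is $\cV$ itself.

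\smallskip
\noindent\emph{Step 1: $\cV\in\mathcal O$.} Otherwise, the strong comparison principle gives $\cW>\cV$ everywhere, for all $\cW\in\mathcal O$. By compactness, $\cW-\cV$ has a positive lower bound on each compact set, independent of $\cW$. We claim that, for small $\delta$,
\begin{equation}\label{e4.6}
\cW(x,y)\ge\cV_\delta^-(0,x-\delta,y)=(\cV-\delta hw)(x-\delta+\delta g,y)\qquad\hbox{for all }\cW\in\mathcal O .
\end{equation}
Here $h\ge\eta\e$ and $g\ge-K_2$. Where $g\ge1$, the right side is below $\cV$. Where $g<1$, $\tau$ is bounded above and the shift has size at most $(1+K_2)\delta$. By \eqref{e4.2}, the right side is then still below $\cV$ for $|z|\ge M'$, with $M'$ independent of $\delta$. What remains lies in a compact set independent of $\delta$, on which the right side is at most $\cV+C\delta$. This proves \eqref{e4.6}.

By comparison and the invariance of $\mathcal O$, $\cW\ge\cV_\delta^-(t,x-\delta,y)$ for all $t\ge0$. Letting $t\to+\infty$ gives $\cW\ge\cV(x-\delta,y)$ for all $\cW\in\mathcal O$. This contradicts the maximality of $\cV$.

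\smallskip
\noindent\emph{Step 2: $\mathcal O=\{\cV\}$.} Let $\cU(t_n)\to\cV$, with $t_n\to+\infty$. Fix $\bar t>0$ and put $\bar a=K_2E(\bar t)$. We claim that, for large $n$,
\begin{equation}\label{e4.7}
\cU(t_n,x,y)\le\cV_1^+(\bar t,x-\bar a,y)=(\cV+hw)(x-\tilde g,y).
\end{equation}
Here $h\ge\eta\e E(\bar t)$, and $\tilde g=\bar a+g$ is positive and tends to $+\infty$ with $\tau$. Where $\tilde g\ge A$, \eqref{e4.7} follows from \eqref{e4.3}. Elsewhere $\tau$ is bounded above, and the right side is at least $\cV+\eta\e E(\bar t)w$. By \eqref{e4.3} and \eqref{e4.2}, this exceeds $\cU(t_n)$ when $|z|\ge M'$ and $n$ is large, with $M'$ independent of $n$. On the remaining compact set we use $\cU(t_n)\to\cV$.

By comparison, $\cU(t_n+t)\le\cV_1^+(\bar t+t,x-\bar a,y)$ for $t\ge0$. So every element of $\mathcal O$ lies below $\cV(x-\bar a,y)$. Finally, $\bar a\to0$ as $\bar t\to+\infty$. \qed

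\noindent{\bf Proof of Theorem \ref{t1.1}.} Proposition \ref{p4.3} applies to any road wave, and invading solutions exist. So there is at most one road wave, up to translation. With Propositions \ref{p3.1} and \ref{p3.3}, this proves (ii).

If $c_*=c_0$, every $c>c_0$ is blocking. By \eqref{e3.3}, Proposition \ref{p2.5} (i) and \eqref{e2.5}, we have $(u,v)\le Ce^{-\gamma(r-ct)\sin\alpha}$ for each such $c$. With Lemma \ref{l2.1}, this gives the spreading in (i). A road wave would then contradict Proposition \ref{p4.3}.

The first part of (iii) is Proposition \ref{p3.2}. For the second, let $c_0<c<c_*$, and start from $(0,\psi)$, with $\psi$ a translate of the function in (A) supported in the field. By \eqref{e4.5}, there is $t_1>0$ such that $v(t_1,x+ct_1,y)>\psi(x,y)$ on the support of $\psi$. This persists for the solution $\tilde v$ associated with $\tilde f$, if $\tilde f$ is uniformly close to $f$. By iteration, $\tilde v(nt_1,x+nct_1,y)\ge\psi(x,y)$ for all $n$. Then \eqref{e3.3} gives $c_*(\tilde f)\ge c>c_0(f)\ge c_0(\tilde f)$. \qed

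\section{Convergence in the field}

Now $c=c_*>c_0$, and $(u,v)$ is an invading solution. We take the exponent of $\omega$ smaller than $\beta\sin\alpha$. By \eqref{e4.3}, its reflection and \eqref{e4.5}, both parts of Proposition \ref{p2.5} apply. For large $y$ and all $t\ge0$,
\begin{equation}\label{e5.1}
\phi(z_0+A)-Cy^{-2/3}\omega(z_0)\le v\le\phi(z_0-A)+Cy^{-2/3}\omega(z_0),\qquad z_0=Z_0-c_0t .
\end{equation}
In particular the arrival time $T$, which is lower semicontinuous, satisfies
\begin{equation}\label{e5.2}
|c_0T-Z_0|\le A+1\qquad\hbox{for large }y .
\end{equation}
To remove this bounded error, we restart the linear equation from the true arrival times on a distant horizontal line.

\subsection{Restarting from a distant line}

For large $L$ and $y>L$, set
$$
g_L(\xi)=e^{-\lambda c_0T(\xi,L)},\qquad P_L(x,y)=\Pi g_L(x,y-L),\qquad Z_L=-\lambda^{-1}\ln P_L .
$$
By \eqref{e5.2} and Lemma \ref{l2.4}, $g_L\in\mathcal G_{A'}$ with $A'$ independent of $L$. Since $P_0$ is the Poisson integral of its trace on $\{y=L\}$, we also have $|Z_L-Z_0|\le A+1$.

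\begin{prop}\label{p5.1}
We have $\displaystyle\lim_{L\to+\infty}\ \sup_{t\ge0,\ x\in\RR,\ y\ge L+1}|v-\phi(Z_L-c_0t)|=0$.
\end{prop}

\pf Let $X_n=(x_n,L_n)$, with $L_n\to+\infty$. By Lemma \ref{l2.4} and \eqref{e2.2}, along a subsequence $Z_0(X_n+X)-Z_0(X_n)\to e\cdot X$, where $|e|=1$ and $e_2\ge\cos\alpha$. By \eqref{e5.1}, (B) and $\phi(0)=1/2$,
\begin{equation}\label{e5.3}
v(T(X_n)+t,X_n+X)\to\phi(e\cdot X-c_0t)\quad\hbox{locally uniformly.}
\end{equation}
The differences $T(X_n+X)-T(X_n)$ are locally bounded, by \eqref{e5.2}. So \eqref{e5.3} shows that they converge to $e\cdot X/c_0$. Thus $g_{L_n}(x_n+\xi)/g_{L_n}(x_n)\to e^{-\lambda e_1\xi}$. This ratio is bounded by $Ce^{k|\xi|}$, and $k<\lambda$. Dominated convergence gives
\begin{equation}\label{e5.4}
Z_{L_n}(X_n+X)-c_0T(X_n)\to e\cdot X\quad\hbox{in }C^4_{loc}(\{y>0\}).
\end{equation}

Fix a large $R$. Then $Z_L$ is $R$-flat above $L+1$ for all large $L$. Indeed, the required inequalities follow from Lemma \ref{l2.4} when $y-L\ge R$, and from \eqref{e5.4} when $1\le y-L\le R$.

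Next, for large $L$,
$$
|v-\phi(Z_L-c_0t)|\le\tfrac12R^{-5/4}\omega(Z_L-c_0t)\qquad\hbox{for }y=L+1,\ x\in\RR,\ t\ge0 .
$$
For $|z_0|\ge M$, with $M$ large depending on $R$, this follows from \eqref{e5.1}, from $|Z_L-Z_0|\le A+1$, and from $\phi(z-A-1)-\phi(z+A+1)=o(\omega(z))$ as $|z|\to\infty$. For $|z_0|\le M$, it follows from \eqref{e5.3} and \eqref{e5.4}.

Finally, by \eqref{e2.5} and Proposition \ref{p2.3} (c), at $t=0$ we have $W^-_{Z_L}\le0=v\le W^+_{Z_L}$ in $\{y\ge L+1\}$, for large $L$. By (b) and comparison, $W^-_{Z_L}\le v\le W^+_{Z_L}$ there for all $t\ge0$. By (a), $|v-\phi(Z_L-c_0t)|\le CR^{-1/4}$, and $R$ is arbitrary. \qed

\subsection{The shift at infinity}

\begin{lm}\label{l5.2}
For each large $L$ there is a continuous function $s_L$ on $[-\pi/2,\pi/2]$, constant on $[-\pi/2,-\alpha]$ and on $[\alpha,\pi/2]$, such that
$$
\lim_{y\to+\infty}\ \sup_x\,|Z_L-Z_0-s_L(\vartheta)|=0 .
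$$
Moreover $s_L(\pm\pi/2)\to a_\pm\sin\alpha$ as $L\to+\infty$.
\end{lm}

\pf The function $H=g_L/P_0(\cdot,L)$ lies between two positive constants. Define $x_L$ by $V(x_L,L)=1/2$. By Proposition \ref{p4.3}, $cT(x,L)-|x|\to a_\pm-x_L$ as $x\to\pm\infty$. By \eqref{e2.5}, $H$ has limits at $\pm\infty$, given by
$$
-\lambda^{-1}\ln H(\pm\infty)=a_\pm\sin\alpha-(x_L\sin\alpha+L\cos\alpha).
$$
The last bracket tends to $0$ as $L\to+\infty$, by \eqref{e1.2}.

Let $X_n$ satisfy $y_n\to+\infty$ and $\vartheta_n\to\vartheta$. Then $P_L(X_n)/P_0(X_n)$ is the average of $H$ against the measure $\pi_n(\xi)P_0(\xi,L)\,d\xi$, where
$$
\pi_n(\xi)=\frac{\Pi(x_n-\xi,y_n-L)}{\Pi(x_n,y_n-L)}\to e^{\lambda\xi\sin\vartheta}\quad\hbox{locally uniformly.}
$$
Recall that $P_0(\xi,L)$ is comparable to $e^{-\lambda|\xi|\sin\alpha}$.

Suppose $|\vartheta|<\alpha$. By convexity of the distance, $\pi_n(\xi)\le Ce^{\lambda\xi\sin\vartheta_n'}$, where $\vartheta_n'\to\vartheta$ is the polar angle of $(x_n,y_n-L)$. By dominated convergence, the ratio tends to the average of $H$ against $e^{\lambda\xi\sin\vartheta}P_0(\xi,L)\,d\xi$.

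Suppose $\vartheta\ge\alpha$. The total mass of the measure tends to $+\infty$, by Fatou's lemma. The mass of each half line $\{\xi\le N\}$ stays bounded, because $\pi_n\le1$ for $\xi\le0$. So the ratio tends to $H(+\infty)$. Likewise, it tends to $H(-\infty)$ if $\vartheta\le-\alpha$.

Thus $Z_L-Z_0$ has a limit $s_L(\vartheta)$ along every such sequence, and the limit depends only on $\vartheta$. A diagonal argument shows that $s_L$ is continuous and that the convergence is uniform. \qed

\noindent{\bf Proof of Theorem \ref{t1.2}.} By Proposition \ref{p5.1} and Lemma \ref{l5.2},
$$
\lim_{L\to+\infty}\ \limsup_{y\to+\infty}\ \sup_{t\ge0,\,x\in\RR}\big|v-\phi\big(Z_0+s_L(\vartheta)-c_0t\big)\big|=0 .
$$
Compare two values $L,L'$ at the time when $c_0t=Z_0+s_L(\vartheta)$. This shows that $(s_L)$ is uniformly Cauchy. Its limit is continuous, and equals $a_\pm\sin\alpha$ for $\pm\vartheta\ge\alpha$. Let $s$ be the sum of this limit and of the function of $\vartheta$ in \eqref{e2.6}, which is continuous and vanishes for $|\vartheta|\ge\alpha$. Then \eqref{e1.5} holds. The convergence in the moving frames is Proposition \ref{p4.3}.

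It remains to prove \eqref{e1.4}. By \eqref{e1.2} and \eqref{e1.5}, the difference in \eqref{e1.4} is as small as we wish in $\{y\ge R\}$, for all $t$, if $R$ is large. In $\{y\le R\}$ we have $c\,\cT(X)-y\cot\alpha-|x|\to a_\pm$ as $x\to\pm\infty$. So, for large $|x|$, \eqref{e1.4} follows from Proposition \ref{p4.3}. On bounded sets, both terms in \eqref{e1.4} tend to $1$. \qed

\noindent{\bf Proof of Corollary \ref{c1.4}.} On the road, $-DU''-cU'=(\mu/\nu)V_y$. Integration gives
$$
\frac\mu\nu\int_{-\infty}^xV_y(\xi,0)\,d\xi=c(1-U(x))-DU'(x)>0\qquad\hbox{for all }x .
$$
So the open set $\{x:V_y(x,0)>0\}$ is unbounded below. Its image under $V(\cdot,0)$ is an open set of levels accumulating at $1$.

For such a level $m$, write $\{V\ge m\}=\{x\le\varphi(y)\}$. Then $\varphi'(0)>0$, and $\varphi(y)\to-\infty$ as $y\to+\infty$, by \eqref{e1.2}. Hence the maximum points of $\varphi$ lie in an interval $(y_1,y_2)$ with $y_1>0$. By \eqref{e4.3} and Proposition \ref{p4.3}, the rightmost points of $\{v(t,\cdot)\ge m\}$ stay at a bounded height. By Proposition \ref{p4.3} again, their heights accumulate only at maximum points of $\varphi$. \qed

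\end{document}
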